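\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pa}{par}
\newcommand{\Split}{\textnormal{\textsc{Split}}}
\newcommand{\Shortlist}{\textnormal{\textsc{Shortlist}}}
\newcommand{\FindNeighbor}{\textnormal{\textsc{FindNeighbor}}}
\newcommand{\Insert}{\textnormal{\textsc{Insert}}}
\newcommand{\Certify}{\textnormal{\textsc{Certify}}}

\title{Learning Doubling Metrics from $O(n\log n)$ Ordinal Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordinal query presents three elements of an unknown metric space and asks which of their distances is smaller. A binary hierarchy on $n$ elements can be learned from $O(n\log n)$ such queries. Emamjomeh-Zadeh and Kempe asked whether more general metrics have an ordinal approximation that can also be learned efficiently.

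We show that every metric of bounded doubling dimension has one. For fixed dimension $D$ and fixed $\eps>0$, a deterministic algorithm asks $O(n\log n)$ adaptive queries, and afterwards knows the response to every query whose distances differ by more than a factor $1+\eps$. Nothing is assumed about the density or the spread of the points. If each response is correct only with probability $p>\frac12$, then $O(n\log(n/\delta))$ queries suffice for success probability $1-\delta$.

The dependence on $n$ is optimal. The hidden factor is $\eps^{-2^{O(D)}}$, and we prove that a factor $\eps^{-2^{\Omega(D)}}$ is unavoidable. In particular, quadratically many queries are needed in doubling dimension $\log\log n+O(1)$, whereas numerical distances would allow a singly exponential dependence on $D$. For points in $\R^d$ and queries of the form ``is $x$ closer to $y$ or to $z$?'', the factor drops to $(d/\eps)^{\mathrm{poly}(d)}$. It is at least $2^{\Omega(d)}$, however large $\eps$ is.
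\end{abstract}

\section{Introduction}

In many data sets, the only access to similarity is through human judgment. People have difficulty attaching a number to the similarity of two faces or two songs, but they compare similarities readily. This has made \emph{ordinal queries} a standard interface for clustering, search and embedding. Two forms are common. A \emph{closest-pair query} asks which two of three elements are closest. An \emph{anchored query} asks whether $x$ is closer to $y$ or to $z$.

Sorting the elements by their distance from each anchor determines all responses with $O(n^2\log n)$ anchored queries. A quadratic number of human judgments is rarely affordable, so one wants to know which structure makes a nearly linear number sufficient. Trees are one such structure. Emamjomeh-Zadeh and Kempe~\cite{EK}, building on Pearl and Tarsi~\cite{PT}, learn a binary hierarchical clustering from $O(n\log n)$ closest-pair queries, even when the responses are noisy. They observe that this amounts to learning a special ultrametric, and they end by asking whether a general metric, Euclidean or not, has a natural ordinal approximation that can be obtained efficiently. For points in $\R^d$, Jamieson and Nowak~\cite{JN} had conjectured that $O(dn\log n)$ anchored queries determine all responses.

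We answer the question of~\cite{EK} for the following notion of approximation. After asking its queries, the algorithm must predict the response to \emph{every} query. It may err only when the distance it names is within a factor $1+\eps$ of the right one. This is the multiplicative slack used for ordinal embeddings~\cite{ABD} and for learning distance functions~\cite{KD}. It treats all scales alike: comparisons within a tiny cluster count as much as comparisons between distant clusters.

\subsection*{Our Results and Techniques}

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that achieves this goal for every metric of doubling dimension $D$, with either form of query, using
\[
2^{2^{O(D)}}\, n\log n\;+\;\eps^{-2^{O(D)}}\, n
\]
queries. Under independent noise, $\eps^{-2^{O(D)}}n\log(n/\delta)$ queries suffice (Theorem~\ref{thm:noise}). To our knowledge, no subquadratic bound was known, even for arbitrary point sets in the plane. Up to constants, the bounds of~\cite{EK} are the case $D=1$, $\eps=\frac12$. To see this, put two leaves of a binary tree at distance $2^{-i}$, where $i$ is the depth of their lowest common ancestor.

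The double exponential is inherent. Theorem~\ref{thm:lower} gives lower bounds of $\Omega(n\log n)$ and of $\Omega(n\cdot\min\{n,\eps^{-2^{\Omega(D)}}\})$. For fixed $\eps$, the complexity is thus $n^{1+o(1)}$ when $D$ is at most a small constant times $\log\log n$, and quadratic when $D\ge\log\log n+2$. With access to distances, the analogous task takes only $2^{O(D)}n\log n+\eps^{-O(D)}n$ steps~\cite{HM}.

Euclidean structure removes one exponential. In $\R^d$, we need only $(d/\eps)^{O(d^2\log d)}n\log n$ anchored queries, while $\Omega(n\cdot\min\{n,2^{d/2}\})$ are necessary for every $\eps$. So once near-ties are excused, the dependence on $n$ conjectured in~\cite{JN} holds for all point sets. The conjectured dependence on $d$ fails in the worst case, even if only ratios above $1000$ need to be resolved.

The main obstacle is that an ordinal query cannot confirm that one distance is \emph{much} smaller than another. A cluster may look the same whether it is tiny or almost as wide as its surroundings. We therefore certify small ratios indirectly, by exhibiting many points that would be too well separated if the ratio were large. Section~\ref{sec:tools} uses this idea to split a set into parts of half the diameter, and to arrange the points around a given element into a \emph{ladder} of increasing scales.

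Section~\ref{sec:insert} then inserts the elements one at a time. A new element finds an approximate nearest neighbor with $O(\log n)$ queries. It asks queries at the nearby rungs of that neighbor's ladder, and delegates all larger scales to a \emph{parent}. Parents are chosen so that the errors of repeated delegation form a geometric series. One element may have to climb many rungs to find a parent, but we show that the total is $O(n)$. Section~\ref{sec:noise} handles noise by separating a cheap, unreliable search from a reliable check of its outcome.

\subsection*{Related Work}

Reconstruction of trees from triplets goes back to~\cite{PT,KLW}. Brown and Truszkowski~\cite{BT} gave a noise-tolerant $O(n\log n)$ algorithm for quartets. We follow these papers and~\cite{EK} in using insertion, and we use the noisy binary search of Feige et al.~\cite{FRPU}.

Kumar and Dasgupta~\cite{KD} study the same multiplicative guarantee. They learn smooth distances on a known subset of Euclidean space, where the learner sees coordinates and may query points of its choice. For an abstract finite set, their bound is $O(n^2\log n)$. Other work on ordinal embedding proves consistency and convergence rates for dense samples~\cite{AC,EJ}. Still other work recovers coordinates when the error probability of a response is a known function of the distances~\cite{JJN,GCY}. The papers~\cite{ABD,CI} study the dimension and slack needed to embed a metric that is already known.

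Nearest neighbor search by comparisons has been analyzed under bounded disorder~\cite{GLS,LZ,TD} and under expansion conditions~\cite{HGL}. The disorder and the expansion rate can both be $\Omega(n)$ for points on a line. Raychaudhury et al.~\cite{R25,R26} solve clustering and graph problems, including in doubling metrics, with an oracle that compares any two distances. Such an oracle is stronger than ours, which cannot compare disjoint pairs.

Several ingredients are ordinal versions of known ideas. Parent pointers of geometrically growing length appear in navigating nets, cover trees and net-trees~\cite{KL,BKL,HM}. Lemma~\ref{lem:sep} adapts the separating balls of~\cite{HM}. Splitting by two pivots is the rule of hyperplane trees and comparison trees~\cite{U,HGL}. Repeated shortlisting by multiplicative weights comes from~\cite{EKS}, and selection by tournaments from~\cite{AFHN}. Hiding one short distance is a standard source of metric lower bounds~\cite{I}. Our construction hides it in very low dimension.

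\section{Definitions and Preliminaries}

\subsection{Doubling Metrics}

Let $X$ be a set of $n\ge4$ elements with an unknown metric, and write $|xy|$ for the distance between $x$ and $y$. Logarithms are to base $2$. The metric has \emph{doubling dimension} at most $D$ if every $S\subseteq X$ is a union of $2^D$ sets of diameter at most $\diam(S)/2$. Subsets of $\R^d$ have doubling dimension $O(d)$. Algorithms are given a positive integer $D$ bounding the dimension. Applying the definition $\lfloor\log t\rfloor+1$ times gives the usual packing bound.

\begin{proposition}\label{prop:pack}
Let $t\ge1$. A set of diameter at most $\Delta$ whose points are pairwise at distance at least $\Delta/t$ has at most $(2t)^D$ points.
\end{proposition}

Our analysis, though not our algorithm, uses well-separated pair decompositions~\cite{CK}.

\begin{proposition}[{\cite[Section 5]{HM}}]\label{prop:wspd}
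There is a family of $2^{O(D)}n$ pairs $(A,B)$ of subsets of $X$, each satisfying $\max\{\diam A,\diam B\}\le\dist(A,B)/100$, such that every ordered pair of distinct elements lies in some $A\times B$.
\end{proposition}

\subsection{Ordinal Queries}

The response to a closest-pair query $\{x,y,z\}$ names one of the pairs $xy,xz,yz$. The response to an anchored query $(x;y,z)$ names one of $xy,xz$. A response is \emph{correct} if it names a shortest candidate. It is \emph{$\eps$-accurate} if the named pair is at most $1+\eps$ times as long as a shortest candidate. In case of a tie, the oracle has one fixed correct response. In the \emph{noisy model}, each response is that correct one independently with a known constant probability $p>\frac12$, and is chosen by an adversary otherwise.

Fix one of the two forms of query. An \emph{$\eps$-accurate predictor} on $Y\subseteq X$ is a function that assigns an $\eps$-accurate response to every query on $Y$. Our goal is to compute one on $X$. Accuracy survives small movements of the points.

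\begin{lemma}\label{lem:move}
Let $\eps\le1$, and let $\{x,y,z\}$ have diameter $R$. Suppose that $x',y',z'$, not necessarily distinct, are within $\eps R/16$ of $x,y,z$, respectively. Then a correct response for $x',y',z'$ is $\eps$-accurate for $x,y,z$.
\end{lemma}

\begin{proof}
In the original triple, let $\ell$ be the length of the named pair and $s$ that of the shortest candidate. Then $\ell\le s+\eps R/4$. If $\ell>s$, these are two different sides of the triangle, so $2\ell\ge\ell+s\ge R$. Hence $(1-\eps/2)\ell\le s$, and $\ell\le(1+\eps)s$.
\end{proof}

The following theorem, proved in Appendix~\ref{app:lower}, shows what can be hoped for.

\begin{theorem}\label{thm:lower}
Suppose that a randomized algorithm asks at most $Q$ noiseless queries of either form, and outputs an $\eps$-accurate predictor with probability at least $\frac23$ on every $n$-point input from one of the classes below. Then the following bounds hold, with absolute constants.
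\begin{enumerate}
\item[(a)] For points on a line and any $\eps>0$: $Q=\Omega(n\log n)$.
\item[(b)] For points in $\R^d$, $d\ge4$, and any $\eps>0$: $Q=\Omega(n\cdot\min\{n,2^{d/2}\})$.
\item[(c)] For doubling dimension $D\ge3$ and any $\eps>0$: $Q=\Omega(n\cdot\min\{n,2^{2^{D-2}}\})$.
\item[(d)] For doubling dimension $D\ge8$ and $\eps\le\frac14$: $Q=\Omega(n\cdot\min\{n,\eps^{-2^{D/2}/48}\})$.
\end{enumerate}
\end{theorem}

\subsection{Tests}

Most steps of our algorithms need only a crude comparison, which both forms of query provide. For $a\ne b$, a \emph{test of $y$ against $(a,b)$} is the query $\{a,b,y\}$ or $(a;y,b)$. We say that $y$ is \emph{outside} $(a,b)$ if the response is $ab$, and \emph{inside} otherwise. The points $a$ and $b$ are inside by convention. If the response is $1$-accurate, then
\begin{equation}\label{eq:test}
y\text{ inside}\ \Longrightarrow\ |ay|\le3|ab|,
\qquad
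y\text{ outside}\ \Longrightarrow\ |ay|\ge|ab|/3 .
\end{equation}
Indeed, the response $ab$ gives $|ab|\le2|ay|$. Any other response gives $|ay|\le2|ab|$ or $|by|\le2|ab|$.

\begin{lemma}\label{lem:king}
Given $a\notin C$, at most $|C|^2$ tests find a point of $C$ whose distance from $a$ is within a factor $9$ of the minimum over $C$. The same holds for the maximum.
\end{lemma}

\begin{proof}
By~\eqref{eq:test}, one test for each pair in $C$ yields a tournament in which $y\to y'$ implies $|ay|\le3|ay'|$. A vertex of maximum outdegree reaches every other vertex in at most two steps. For the maximum, reverse the edges.
\end{proof}

We call these a \emph{near point} and a \emph{far point} for $a$. If $a\in C$ and $|C|\ge2$, a far point $b$ for $a$ in $C\setminus\{a\}$ satisfies
\begin{equation}\label{eq:far}
\diam(C)/18\le|ab|\le\diam(C).
\end{equation}

The same argument turns an $\eps$-accurate anchored predictor into rankings. Repeatedly extracting a vertex of maximum outdegree orders the elements around each $x$ so that $|xy|\le(1+\eps)^2|xz|$ whenever $y$ precedes $z$.

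\section{Partitioning without Distances}\label{sec:tools}

In this section, $Y\subseteq X$ is a set on which we already have an $\eps$-accurate predictor, with $\eps\le\frac12$. Tests within $Y$ are answered by the predictor. They satisfy~\eqref{eq:test} and cost no queries.

\subsection{Halving the Diameter}

\begin{lemma}\label{lem:halve}
Using only the predictor, any $C\subseteq Y$ can be partitioned into $2^{2^{O(D)}}$ parts of diameter at most $\diam(C)/2$.
\end{lemma}

\begin{proof}
We \emph{bisect} a set $P$ with $|P|\ge2$ as follows. Choose $a\in P$ and a far point $b$ for $a$ in $P$. Put $a$ into $P_a$ and $b$ into $P_b$. Put any other $y\in P$ into $P_a$ if $a$ is inside $(y,b)$, and into $P_b$ otherwise. For $y\in P_a$ we have $|ya|\le3|yb|$, and so $|ab|\le4|yb|$. Symmetrically, $|ab|\le4|ya|$ for $y\in P_b$. Call $b$ the \emph{pivot} of $P_a$, and $a$ the pivot of $P_b$. By~\eqref{eq:far}, each half is at distance at least $\diam(P)/72$ from its pivot.

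Bisect $C$ recursively to depth $h=288^D+1$, stopping at singletons. Suppose that a final part has diameter more than $\diam(C)/2$. Then so do all its ancestors. Along its path, each pivot is at distance at least $\diam(C)/144$ from a part containing all later pivots. These $h$ pivots contradict Proposition~\ref{prop:pack}.
\end{proof}

In Euclidean space, a bound on the rank can replace the packing bound. This reduces the depth from exponential to quadratic in the dimension.

\begin{lemma}\label{lem:euclid}
For $d\ge2$ there is $T=O(d^2)$ with the following property. If $Y\subseteq\R^d$ and the predictor is anchored and $\frac1{6T}$-accurate, then any $C\subseteq Y$ can be partitioned, using only the predictor, into $(2T)^T$ parts of diameter at most $\diam(C)/2$.
\end{lemma}

\begin{proof}
Scale so that $\diam C=1$. Let $N=5\cdot144^4d+1$, $T=4N^2$ and $\eps=\frac1{6T}$. Each part now carries an ordered list of the pivots on its path. We maintain that for consecutive entries $e,e'$ of the list and every $y$ in the part, $|ye|\le(1+\eps)|ye'|$.

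To process a part, bisect it. For each $y$ in a half with pivot $u$, find the first entry $e$ for which the predictor answers $(y;u,e)$ with $yu$. Subdivide the half according to this position, and insert $u$ just before $e$, or at the end if there is no such entry. This preserves the invariant. Recursing to depth $T$ produces at most $(2T)^T$ parts.

For $y$ in a part, the function $e\mapsto|ye|^2$ takes values in $[0,1]$, and decreases by at most $3\eps$ from one entry of the list to the next. Its total variation along the list is therefore at most $1+6\eps T=2$.

Suppose that a final part has diameter more than $\frac12$. As before, its $T$ pivots are pairwise at distance at least $1/144$. By the Erd\H{o}s--Szekeres theorem, some $2N$ of them, $v_1,\dots,v_{2N}$ in order of creation, occur in the final list in this order or its reverse. Let $w_i=v_{2i-1}-v_{2i}$ and $g_i(y)=|yv_{2i}|^2-|yv_{2i-1}|^2$. Expanding the squares gives
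\[
2\langle w_i,w_j\rangle=g_i(v_{2j-1})-g_i(v_{2j}).
\]
Each of $v_{2j-1},v_{2j}$ was chosen from a part whose list contained $v_1,\dots,v_{2j-2}$ in monotone order. The bound on the total variation thus gives $\sum_{i<j}|\langle w_i,w_j\rangle|\le2$ for every $j$.

The Gram matrix $G$ of the $w_i$ has entries of absolute value at most $1$, so $\|G\|_F^2\le N+4N$. Its trace is at least $N/144^2$, and its rank is at most $d$. The inequality $(\operatorname{tr}G)^2\le\operatorname{rank}(G)\|G\|_F^2$ (see~\cite{A}) yields $N\le5\cdot144^4d$, a contradiction.
\end{proof}

From now on, $K\ge2^D$ denotes a bound on the number of parts in whichever of the two lemmas is used. For $\theta<1$, the procedure $\Split(C,\theta)$ applies that lemma recursively. It returns at most $K^{\lceil\log(1/\theta)\rceil}$ \emph{cells}, each of diameter at most $\theta\diam(C)$.

\subsection{Ladders}

The \emph{ladder} of a point $o\in Y$ partitions $Y\setminus\{o\}$ into groups $G_1,\dots,G_M$. In step $j$, let $z_j$ be a near point for $o$ among the points not yet assigned. Let $G_j$ consist of the unassigned points that are inside $(z_j,o)$. Write
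\[
r_j=|oz_j|,\qquad U_j=\{o\}\cup G_1\cup\dots\cup G_j,\qquad \ind(y)=j\text{ for }y\in G_j .
\]
We set $r_0=0$ and $\ind(o)=0$. For $j>M$ we set $r_j=\infty$ and $U_j=Y$. Fix the constants
\[
\Gamma=2^{11},\qquad L=2^{21D}.
\]

\begin{lemma}\label{lem:ladder}
Let $1\le j\le M$.
\begin{enumerate}
\item[(a)] If $\ind(y)\ge j$, then $|oy|\ge r_j/9$. In particular, $r_k\ge r_j/9$ for $k\ge j$.
\item[(b)] We have $\diam G_j\le6r_j$, and $|oy|\le36r_j$ for $y\in U_j$.
\item[(c)] If $y\ne o$ and $|oy'|>36|oy|$, then $\ind(y')>\ind(y)$.
\item[(d)] If $k\ge j+L$, then $r_k\ge\Gamma r_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $z_j$ is a near point. A point $y\in G_l$ has $|z_ly|\le3r_l$, and hence $|oy|\le4r_l$. With (a), this gives (b). It also gives (c), since $l=\ind(y')\le\ind(y)$ would imply $|oy'|\le4r_l\le36|oy|$.

For (d), suppose that $k\ge j$ and $r_k<\Gamma r_j$. By (a), we have $r_j/9\le r_l\le9\Gamma r_j$ for $j\le l\le k$. For $l<l'$ the point $z_{l'}$ is outside $(z_l,o)$. So $z_j,\dots,z_k$ are pairwise at distance at least $r_j/27$, and their diameter is at most $18\Gamma r_j$. Since $486\Gamma<2^{20}$, Proposition~\ref{prop:pack} gives $k-j+1\le L$.
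\end{proof}

Now let $q\notin Y$ and $\rho=|qo|$. The \emph{position} $j_0$ of $q$ on the ladder is the largest multiple of $L$ in $[0,M]$ such that $j_0=0$ or $q$ is outside $(o,z_{j_0})$. By~\eqref{eq:test} and Lemma~\ref{lem:ladder}(d), if $q$ is outside $(o,z_{j+L})$, then it is outside $(o,z_j)$. Hence binary search finds $j_0$ with $O(\log n)$ queries. Moreover,
\begin{equation}\label{eq:pos}
r_{j_0}\le3\rho,\qquad \rho\le3r_{j_0+L},\qquad\text{and}\qquad \rho\le27r_k\ \text{ for }k\ge j_0+L .
\end{equation}

\section{An Insertion Algorithm without Noise}\label{sec:insert}

We insert the elements in an arbitrary order $x_1,\dots,x_n$. When $q=x_i$ arrives, we have an $\eps$-accurate predictor on $Y=\{x_1,\dots,x_{i-1}\}$, so the tools of Section~\ref{sec:tools} are free on $Y$. Only tests involving $q$ cost queries.

\subsection{Finding a Neighbor}

Call $a\in Z$ an \emph{$\alpha$-neighbor} of $q$ in $Z$ if $|qa|\le\alpha|qy|$ for all $y\in Z$. The next lemma says that one test compares $q$ with a constant fraction of the candidates. Let $c=1/(2K^{30})$.

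\begin{lemma}\label{lem:sep}
Let $Z\subseteq Y$ carry positive weights of total $W$. With at most one test of $q$, we can find $a\in Z$ and a set $E\subseteq Z$ of weight at least $cW$. If the test is answered correctly, then $|qa|\le2|qy|$ for all $y\in E$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-10}$. We maintain a set $C_0\subseteq Z$ of weight more than $W/2$, starting with $Z$. For $l=1,2,3$, let $C_l$ be the heaviest cell of $\Split(C_{l-1},\theta)$. Then $C_3$ has weight at least $cW$. Choose $a\in C_3$. If $C_2=\{a\}$, return $E=\{a\}$.

Otherwise let $b_1,b_2$ be far points for $a$ in $C_1,C_2$, and let $F$ be the set of points of $Z$ inside $(a,b_1)$. Then $\diam F\le6\theta\diam C_0<\diam C_0$. If $F$ has weight more than $W/2$, start again with $C_0=F$. The diameter decreases each time, so there are fewer than $n^2$ restarts. When $F$ has weight at most $W/2$, test $q$ against $(a,b_2)$.

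If $q$ is outside, return $E=C_3$. In this case $|qa|\ge\diam(C_2)/54\ge2\diam C_3$, so $|qy|\ge|qa|/2$ for $y\in C_3$. If $q$ is inside, return $E=Z\setminus F$. For $y\in E$ we then have
\[
|qa|\le3\theta\diam C_1\le54\theta|ab_1|\le162\theta|ay|\le|ay|/2,
\]
and so $|qy|\ge|qa|$.
\end{proof}

The procedure $\Shortlist(Z)$ starts with unit weights and runs for $T=\lceil(4/c)\ln(2|Z|)\rceil$ rounds. In each round it applies Lemma~\ref{lem:sep}, records $a$, and halves the weights in $E$. It returns the recorded points. We allow wrong answers in its analysis, for later use.

\begin{lemma}\label{lem:short}
If at most $cT/4$ tests are answered wrongly, then $\Shortlist(Z)$ contains a $2$-neighbor of $q$ in $Z$.
\end{lemma}

\begin{proof}
Otherwise, a point of $Z$ nearest to $q$ belongs to $E$ only in rounds with a wrong answer. Its final weight is then at least $e^{-cT/4}$. But the final total weight is at most $|Z|(1-c/2)^T\le\frac12e^{-cT/4}$.
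\end{proof}

The procedure \FindNeighbor\ computes $\Shortlist(\Shortlist(Y))$, a set of size $K^{O(1)}\log\log n$, and returns a near point for $q$ in that set. The result is a $36$-neighbor of $q$ in $Y$, found with $K^{O(1)}\log n$ queries.

\subsection{Inserting an Element}

Let $\eta=\eps/100$ and $t=\lceil\log(1/\eta)\rceil$. Every element $q\ne x_1$ receives a parent $\pa(q)$ among the earlier elements, and a table of responses.

\medskip\noindent\textbf{Algorithm} $\Insert(Y,q)$
\begin{enumerate}
\item Use \FindNeighbor\ to find a $36$-neighbor $o$ of $q$ in $Y$.
\item Build the ladder of $o$ in $Y$, and find the position $j_0$ of $q$.
\item Let $k\ge j_0+L$ be the least integer for which $U_k$ contains a point $a$ with $a=x_1$ or $\ind(\pa(a))\ge k+L$. Set $\pa(q)=a$.
\item For $j=j_0,\dots,k+tL$, compute $\Split(U_j,2^{-15}\eta)$ and choose one representative from each cell. Ask all queries on $q$ and two of these representatives. Store the responses, the cells and the ladder.
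\end{enumerate}

The integer $k$ exists because $x_1\in U_M$. Write $\ell(q)$ for the distance from $q$ to $\pa(q)$. For distinct $y,z\in Y$, we say that $q$ \emph{covers} $y,z$ if $\ind(y),\ind(z)\le k+tL$.

\begin{lemma}\label{lem:insert}
Let $y,z\in Y$ be distinct, and let $R=\diam\{q,y,z\}$.
\begin{enumerate}
\item[(a)] If $\pa(q)\ne x_1$, then $\ell(\pa(q))\ge2\ell(q)$.
\item[(b)] If $q$ does not cover $y,z$, then $\ell(q)\le\eta R$.
\item[(c)] If $q$ covers $y,z$, then for $j=\max\{j_0,\ind(y),\ind(z)\}$, the points $y$ and $z$ are within $\eta R$ of their representatives in $U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we have $k+L\le M$, so $r_k$ is finite. By~\eqref{eq:pos} and Lemma~\ref{lem:ladder}(b), $\ell(q)\le\rho+36r_k\le63r_k$.

(a) The parent $a$ of $q$ satisfies $\ell(a)\ge r_{k+L}/9-36r_k\ge(\Gamma/9-36)r_k\ge126r_k$.

(b) Say $\ind(y)>k+tL$. Then
\[
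R\ge|oy|-\rho\ge(\Gamma^t/9-27)r_k\ge63r_k/\eta,
\]
where the last step uses $\Gamma^t\ge\eta^{-11}$ and $\eta\le1/200$.

(c) Recall that $\rho\le36|qy|$. If $j=j_0$, then $r_j\le3\rho\le108R$. Otherwise, say $j=\ind(y)$. Then $r_j\le9|oy|\le9(\rho+|qy|)\le333R$. In both cases, $\diam U_j\le72r_j\le2^{15}R$.
\end{proof}

\subsection{Predicting Responses}

To answer a query on three inserted elements, the predictor maintains a triple, initially the query itself, and repeats the following step. If two entries coincide, a correct response for the current triple is evident, and it is returned. Otherwise let $q$ be the entry inserted last. If $q$ covers the other two entries, replace them by their representatives from Lemma~\ref{lem:insert}(c), and return the stored response (or the evident one, if the representatives coincide). If $q$ does not cover them, replace $q$ by $\pa(q)$.

\begin{lemma}\label{lem:predict}
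This predictor is $\eps$-accurate.
\end{lemma}

\begin{proof}
The process ends because parents precede their children. Let $R$ be the diameter of the original triple. We claim that moves to parents displace each entry by at most $4\eta R$ in total. As long as this holds, the current diameter is at most $R+8\eta R\le2R$. By Lemma~\ref{lem:insert}(b), the next move then has length at most $2\eta R$. By Lemma~\ref{lem:insert}(a), the successive moves of one entry at least double in length, so their sum is at most $4\eta R$. This proves the claim by induction.

The final replacement by representatives adds at most $2\eta R$. Thus we return a correct response for a triple within $6\eta R\le\eps R/16$ of the original one, and Lemma~\ref{lem:move} applies.
\end{proof}

\subsection{Counting the Queries}

The cost of Step~4 is proportional to $k-j_0+tL+1$. We now bound $k-j_0$ on average. The idea is that an element which climbs far beyond some scale becomes an eligible parent, at that scale, for all later elements near it.

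\begin{lemma}\label{lem:amortize}
The sum of $k-j_0$ over all insertions is at most $2^{O(D)}n$.
\end{lemma}

\begin{proof}
Fix the family of Proposition~\ref{prop:wspd}. For each inserted $q$, consider the multiples $j$ of $L$ with $j_0+2L\le j\le k-L^2$. If there is such a $j$, then $k>j_0+L$, and the minimality of $k$ gives $\pa(q)\notin U_{k-1}$. Hence $\ind(\pa(q))=k\le M$. Charge $(q,j)$ to a pair $(A,B)$ with $q\in A$ and $z_j\in B$. The element $q$ makes at least $(k-j_0-L^2)/L-2$ charges. It therefore suffices to show that no pair is charged twice.

Suppose that $(q,j)$ and $(q',j')$ are charged to the same pair, where $q'$ is inserted no later than $q$. Primed symbols refer to the insertion of $q'$. By~\eqref{eq:pos} and Lemma~\ref{lem:ladder}(d), $\rho\le r_j/600$ and $\rho'\le r'_{j'}/600$. By separation, $|qq'|$ and $|z_jz'_{j'}|$ are at most $|qz_j|/100$. The triangle inequality now gives
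\begin{equation}\label{eq:close}
0.9r_j\le r'_{j'}\le1.1r_j,\qquad |oq'|\le r_j/50,\qquad |oo'|\le r_j/50 .
\end{equation}
If $q=q'$, the first of these bounds and Lemma~\ref{lem:ladder}(d) force $j=j'$. So $q'$ precedes $q$. The second bound and Lemma~\ref{lem:ladder}(a) then show that $q'\in U_j$.

Consider the points
\[
y_0=z_j,\qquad y_l=z'_{j'+lL}\quad(1\le l<L),\qquad y_L=\pa(q').
\]
All of them precede $q$. We have $|o'y_1|\ge0.9\Gamma r_j$. Since $\ind'(y_L)=k'\ge j'+L^2$, Lemma~\ref{lem:ladder} also gives $|o'y_{l+1}|\ge(\Gamma/9)|o'y_l|$ for $1\le l<L$. By~\eqref{eq:close}, replacing $o'$ by $o$ changes each distance $|o'y_l|$, $l\ge1$, by less than one percent. Therefore $|oy_{l+1}|>36|oy_l|$ for $0\le l<L$.

By Lemma~\ref{lem:ladder}(c), the indices of $y_0,\dots,y_L$ on the ladder of $o$ strictly increase. Thus $\ind(\pa(q'))\ge j+L$. Since $q'\in U_j$ and $j\ge j_0+L$, the integer $j$ satisfies the condition of Step~3 for $q$. This contradicts $j<k$.
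\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\le\frac12$, and suppose that all responses are correct. For either form of query, a deterministic algorithm computes an $\eps$-accurate predictor for any $n$-point metric of doubling dimension at most $D$ using
\[
2^{2^{O(D)}}n\log n+\eps^{-2^{O(D)}}n
\]
queries. For points in $\R^d$, $d\ge2$, and anchored queries, $2^{O(d^2\log d)}n\log n+(d/\eps)^{O(d^2\log d)}n$ queries suffice.
\end{theorem}

\begin{proof}
Insert $x_2,\dots,x_n$. By induction, Lemma~\ref{lem:predict} supplies the predictor needed for each insertion, and finally one on $X$. Steps~1 and~2 use $K^{O(1)}\log n$ queries per element, and Step~3 uses none. Each value of $j$ in Step~4 costs at most $3K^{2t+30}$ queries. By Lemma~\ref{lem:amortize}, there are at most $2^{O(D)}tn$ such values in all. Since $K\ge2^D$, the total is
\[
K^{O(1)}n\log n+K^{O(\log(1/\eps))}n .
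\]
In general, Lemma~\ref{lem:halve} gives $K=2^{2^{O(D)}}$. In $\R^d$, first decrease $\eps$, if necessary, to the value $\Theta(d^{-2})$ required by Lemma~\ref{lem:euclid}. That lemma then gives $K=2^{O(d^2\log d)}$.
\end{proof}

The running time, and the time to evaluate the predictor, are polynomial in $n$ and the query bound.

\section{Tolerating Noisy Responses}\label{sec:noise}

By Hoeffding's inequality, the majority of $O(\log(1/\beta))$ repetitions of a query is correct with probability at least $1-\beta$. Here and below, constants depend on $p$. Repeating every query in this way would cost $n\log^2n$ queries. We avoid the extra logarithm.

\begin{theorem}\label{thm:noise}
Let $0<\eps,\delta\le\frac12$. In the noisy model, for either form of query, an $\eps$-accurate predictor can be computed with probability at least $1-\delta$ using $\eps^{-2^{O(D)}}n\log(n/\delta)$ queries. For points in $\R^d$, $d\ge2$, and anchored queries, $(d/\eps)^{O(d^2\log d)}n\log(n/\delta)$ queries suffice.
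\end{theorem}

The position of $q$ on a ladder can be found with error probability $\beta$ using $O(\log(n/\beta))$ noisy tests. This is noisy binary search in a sorted list of length at most $n$; see~\cite{FRPU}, and~\cite[Section 5]{EK} for adversarial errors. The remaining difficulty is the neighbor search, which has no unique correct answer. We run it with moderate confidence, and then check and improve its result with the following procedure, \Certify.

\begin{lemma}\label{lem:certify}
Given any $o\in Y$, one position search and $K^{O(1)}$ correctly answered tests suffice to either reject $o$ or return an $18$-neighbor of $q$ in $Y$. If $o$ is a $36$-neighbor, it is not rejected.
\end{lemma}

\begin{proof}
Find the position $j_0$ of $q$ on the ladder of $o$. Call $U_{j_0}$ and the groups $G_j$ with $j_0<j\le j_0+2L$ the \emph{pieces}. Apply $\Split(\cdot,2^{-15})$ to each piece, and apply $\Split(\cdot,2^{-7})$ to each resulting cell $C$. In each resulting subcell $S\subseteq C$, mark one point $a$. If $|C|\ge2$, test $q$ against $(a,b)$, where $b$ is a far point for $a$ in $C$. Reject if $q$ is inside in any of these tests. Otherwise return a near point for $q$ among the marked points. Since $L\le K^{21}$, this takes $K^{O(1)}$ tests.

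Suppose that $o$ is not rejected, and let $y\in Y$ be nearest to $q$. Then $|oy|\le2\rho\le6r_{j_0+L}$. By Lemma~\ref{lem:ladder}(a) and (d), $y\in U_{j_0+2L}$, so $y$ lies in some subcell $S\subseteq C$, with marked point $a$. Either $C=\{a\}$, or $|qa|\ge\diam(C)/54\ge2\diam S$. In both cases $a$ is a $2$-neighbor, so we return an $18$-neighbor.

Now suppose that $o$ is a $36$-neighbor. For $a\in U_{j_0}$ we have $\diam U_{j_0}\le216\rho\le2^{13}|qa|$. For $a\in G_j$ we have $\diam G_j\le54|oa|\le54\cdot37|qa|\le2^{13}|qa|$. So in every test, $|ab|\le\diam C\le|qa|/4$, and $q$ is outside by~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Replace Step~1 of \Insert\ by a sequence of \emph{attempts}, continued until one is not rejected. An attempt runs \FindNeighbor\ and passes the result to \Certify. The algorithm gives up after $n$ rejections in total, or if it exceeds the query or time bound that holds when the reliable steps defined next are all correct. It therefore makes at most $2n$ attempts.

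The \emph{reliable steps} are the position searches, the tests of \Certify, and the distinct queries of Step~4. There are at most $10n^3$ of them. Perform each with error probability $\delta/(20n^3)$, at a cost of $O(\log(n/\delta))$ queries. With probability at least $1-\delta/2$, the execution then agrees with an idealized one in which all reliable steps are correct. We analyze the idealized execution. In it, every accepted attempt yields an $18$-neighbor, so Section~\ref{sec:insert} applies unchanged. It remains to bound the number and the cost of the attempts.

Let $\beta=\delta^{1/n}/8$. Repeat each test of \Shortlist\ until its error probability is at most $c\beta/12$. By Markov's inequality and Lemma~\ref{lem:short}, each of the two calls fails with probability at most $\beta/3$. Repeat the tests that select the near point so that all are correct with probability at least $1-\beta/3$. As $\log(1/\beta)=3+\log(1/\delta)/n$, this version of \FindNeighbor\ costs
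\[
K^{O(1)}\log n\cdot\bigl(1+\log(1/\delta)/n\bigr)\le K^{O(1)}\log(n/\delta)
\]
queries. Given the past, each attempt is rejected with probability at most $\beta$, by Lemma~\ref{lem:certify}. Hence $n$ rejections occur with probability at most $\binom{2n}{n}\beta^n\le\delta/2$. Altogether we use $K^{O(\log(1/\eps))}n\log(n/\delta)$ queries, and we substitute $K$ and $\eps$ as in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Open Problems}

Up to near-ties, any metric of fixed doubling dimension can be learned with the same order of noisy ordinal queries as a binary hierarchy. Some restriction of this kind is necessary, and the cost per element is doubly exponential in the dimension. We did not optimize constants, and ours are far too large for practical use.

Three questions remain. First, our lower bounds force a doubly exponential coefficient on the linear term only. Can the coefficient of $n\log n$ be reduced to $2^{O(D)}$? Second, for fixed $\eps$ the dependence on the Euclidean dimension lies between $2^{\Omega(d)}$ and $2^{O(d^2\log^2d)}$, and the upper bound needs anchored queries. What is the right exponent, and do closest-pair queries achieve it? Third, our output is a predictor or a family of rankings. Can the same number of queries produce a single metric that respects every comparison with ratio above $1+\eps$?

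\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

For (a), place each element $x$ at $(2+\eps)^{\pi(x)}$, where $\pi$ is a uniformly random permutation. In every triple, an accurate closest-pair predictor names the two leftmost points. An accurate anchored predictor has these two points name each other. Either way, the predictor determines $\pi$ up to one transposition. For fixed random bits there are at most $3^Q$ outputs, so $2\cdot3^Q\ge\frac23n!$.

For the other parts, we construct one instance on the line, together with many variants that differ from it only on the queries containing one particular pair.

\paragraph{The base instance.}
Let $2\le H\le\log n$ and $m=2^H$. Form $\lfloor n/m\rfloor$ \emph{full blocks} of $m$ elements, and put each remaining element in a block of its own. Number all blocks $1,2,\dots$. Label the elements of a full block by the strings $\omega\in\{0,1\}^H$, and place element $\omega$ of block $i$ at
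\[
\phi(i,\omega)=4^i+\gamma\sum_{l=1}^H\omega_l\Lambda^{-l}.
\]
Here $\Lambda=4(1+\eps)$, and $\gamma\le\frac14$ is a sufficiently small positive number. A singleton block $i$ is placed at $4^i$. Each block has diameter less than $\gamma$.

For $x,y$ in one block, let $\lambda(x,y)$ be the length of their common prefix. Their distance lies between $\frac23$ and $\frac43$ times $\gamma\Lambda^{-\lambda(x,y)-1}$, so a longer common prefix means a shorter distance. If $y$ and $z$ are in different blocks, then their distances from any $x$ differ by at least $1-2\gamma\ge\frac12$, because no three distinct powers of $4$ are in arithmetic progression. There are no ties, since points with the same $\lambda(x,\cdot)$, or in the same other block, lie on the same side of $x$.

\paragraph{Planting a pair.}
Choose a full block $B$, and elements $u,v\in B$ whose first bits are $0$ and $1$. There are at least $nm/8$ such pairs. Let $s=\frac18$. The \emph{planted instance} has distances
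\[
|xy|_{uv}=\sqrt{(\phi(x)-\phi(y))^2+\sigma(x,y)^2},
\]
where $\sigma\le\frac14$ is a pseudometric, chosen below, with two properties:
\begin{enumerate}
\item[(i)] $\sigma$ is $0$ between points not in $B$, and is $s$ between a point in $B$ and a point not in $B$.
\item[(ii)] If $x,y,z\in B$ do not include both $u$ and $v$, and $\lambda(x,y)\ge\lambda(x,z)$, then $\sigma(x,y)\le\sigma(x,z)$.
\end{enumerate}

Any query $(x;y,z)$ that does not contain both $u$ and $v$ has the same response as in the base instance. If $y$ and $z$ are in different blocks, this holds because no distance grows by more than $\frac14$. If all three points are in $B$, it follows from (ii). In all other cases, $\sigma(x,y)=\sigma(x,z)$ by (i). The anchored responses on a triple determine its closest pair, so the same holds for closest-pair queries.

Let $w$ be $u$ with its second bit flipped. In the base instance, the only $\eps$-accurate response to $\{u,v,w\}$ or $(u;v,w)$ is $uw$. We will choose $\sigma$ so that in the planted instance it is $uv$.

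Run the algorithm on the base instance. Each query contains at most three pairs. If $Q<nm/72$, then some pair $u,v$ is contained in a query with probability less than $\frac13$. With probability more than $\frac13$, the algorithm both avoids this pair and predicts $uw$. With the same random bits it behaves identically on the planted instance, where it then fails. Therefore
\begin{equation}\label{eq:lb}
Q\ge n2^H/72 .
\end{equation}

To define $\sigma$, call the set of all strings in $B$ with a given prefix a \emph{subtree}. Partition $B$ into \emph{classes}: $\{u\}$, $\{v\}$, and the $2(H-1)$ maximal subtrees that contain neither $u$ nor $v$.

\paragraph{Parts (b) and (c).}
Assign mutually orthogonal vectors of length $s$ to the classes, except that $\{u\}$ and $\{v\}$ receive the same vector. Assign the zero vector to the points not in $B$. Let $\sigma$ be the Euclidean distance between the assigned vectors. Property (i) is clear. For (ii), if $z$ is in the class of $x$, then so is $y$. Otherwise $\sigma(x,z)$ takes the maximum value $s\sqrt2$. We have $|uv|_{uv}<\gamma$, whereas $|uw|_{uv},|vw|_{uv}\ge s$. So $uv$ is the only accurate response once $\gamma\le s/(1+\eps)$.

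The planted instance lies in $\R^{2H}$. Taking $H=\min\{\lfloor d/2\rfloor,\lfloor\log n\rfloor\}$ in~\eqref{eq:lb} proves (b). The planted instance also lies on $2H$ lines, one for each assigned vector. Hence every subset splits into $4H$ sets of at most half its diameter. Taking $H=\min\{2^{D-2},\lfloor\log n\rfloor\}$ proves (c).

\paragraph{Part (d).}
Let $h=\lfloor2^{D/2}/8\rfloor\ge2$ and $t=\lfloor\log(1/\eps)\rfloor-1\ge1$, and take $H=\min\{ht,\lfloor\log n\rfloor\}$. For $x,y\in B$, let $\sigma_0(x,y)=0$ if they are in the same class, and
\[
\sigma_0(x,y)=s\,2^{-\lfloor\lambda(x,y)/h\rfloor}
\]
otherwise. Extend $\sigma_0$ to $X$ by (i). It satisfies (ii) and the ultrametric inequality.

Let $\sigma$ agree with $\sigma_0$, except that $\sigma(u,v)=s(1-2^{-t})$ instead of $s$. All values of $\sigma$ are at most $s$, and every other point is at $\sigma$-distance at least $s2^{-t}$ from both $u$ and $v$. So $\sigma$ still satisfies the triangle inequality. Since $h\ge2$, we have $\sigma(u,w)=\sigma(v,w)=s$. For $\gamma\le s2^{-t-1}$,
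\[
|uv|_{uv}\le s(1-2^{-t-1})\le s(1-\eps)<s/(1+\eps),
\]
so again $uv$ is the only accurate response.

It remains to bound the dimension. A set of $\sigma_0$-diameter $s2^{-g}$ splits into at most $2h+3$ parts of at most half that $\sigma_0$-diameter. These are its intersections with the complement of $B$, with the at most $2h$ classes that branch off from $u$ or $v$ after a common prefix of length in $[gh,(g+1)h)$, and with the two subtrees of prefix length $\min\{(g+1)h,H\}$ that contain $u$ and $v$.

Given a set of diameter $\Delta$ in the planted instance, set $u$ aside and apply this splitting twice. Then cut each part into four intervals of length at most $\Delta/4$ according to $\phi$. This yields at most $4(2h+3)^2+1\le64h^2\le2^D$ sets of diameter at most $\Delta/2$. Finally, $h\ge2^{D/2}/16$ and $t\ge\frac13\log(1/\eps)$, so $2^{ht}\ge\eps^{-2^{D/2}/48}$. Now~\eqref{eq:lb} proves (d). \qed

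\end{document}
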